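\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ass}{Ass}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\def\Nset{\mathbb N}
\def\Zset{\mathbb Z}
\def\Pset{\mathbb P}
\def\Aset{\mathbb A}
\def\Ocal{\mathcal O}
\def\Rcal{\mathcal R}
\def\Acal{\mathcal A}
\def\mfr{\mathfrak m}
\def\bfr{\mathfrak b}
\def\cfr{\mathfrak c}
\def\jbf{\mathbf j}
\def\RG{\mathbf R\Gamma}

\begin{document}

\title[Depth Functions of Integral Closures]{Depth Functions of Integral Closures of Powers and of Ideals with Cohen-Macaulay Rees Algebras}
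\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all functions $\depth R/\overline{I^n}$, where $I$ is a homogeneous ideal in a polynomial ring $R$ over any given field. They are the convergent functions which remain zero once they vanish, and each of them comes from a normal ideal. This answers a question of H\`a and N.~V.~Trung and a question of Hoa and T.~N.~Trung. We also determine all functions $\depth R/I^n$ of ideals whose Rees algebra is Cohen-Macaulay. The condition found there gives new restrictions on integral closures of powers of monomial ideals.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R=k[x_1,\ldots,x_r]$ be a polynomial ring over a field $k$ and $I$ a non-zero proper homogeneous ideal. By a theorem of Brodmann \cite{B}, the function $\depth R/I^n$ is convergent, that is, eventually constant. Herzog and Hibi \cite{HH} conjectured that it obeys no other law, and this was confirmed by H\`a, Nguyen, N.~V.~Trung and T.~N.~Trung \cite{HNTT}. For symbolic powers, Nguyen and N.~V.~Trung \cite{NT} realized every positive eventually periodic function.

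Much less is known about the integral closures $\overline{I^n}$. For monomial ideals, Hoa and T.~N.~Trung \cite{HT} bounded the index from which $\depth R/\overline{I^n}$ is constant, and they proved the quasi-decreasing property
$$\depth R/\overline{I^{mn}}\leqslant \depth R/\overline{I^m}\quad\text{for all } m,n\geqslant 1.$$
They left open whether it holds for all homogeneous ideals. Recently Wang, Lu and Wang \cite{WLW} showed, again for monomial ideals, that the function never leaves its minimum after reaching it. The general problem was posed by H\`a and N.~V.~Trung \cite[Question 4.11]{HaT}: which convergent functions have the form $\depth R/\overline{I^n}$?

Our main result, Theorem \ref{Main}, solves this problem over every field. A convergent function $f$ has this form if and only if $f(n)=0$ implies $f(n+1)=0$. One can even take $I$ to be normal and generated in a single degree. In particular, the quasi-decreasing property fails for homogeneous ideals.

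The picture changes when the Rees algebra is Cohen-Macaulay. Eisenbud and Huneke \cite[Proposition 3.3]{EH} proved that the minimum of the depth function is then kept from the first time it is attained. We find the complete set of restrictions. By Theorem \ref{CM}, a function $f$ is the depth function of an ideal with Cohen-Macaulay Rees algebra if and only if
\begin{equation}\tag{$*$}\label{star}
\text{for every } n\geqslant 1 \text{ there is } j\geqslant 1 \text{ such that } f(n+j)\leqslant f(n)-j+1.
\end{equation}
Such a function may rise by any amount, but it rises at most $f(1)-\lim f$ times. Condition \eqref{star} also holds for integral closures of powers of every monomial ideal, see Corollary \ref{Mon}.

We follow the general plan of \cite{HNTT} and \cite{NT}: construct ideals with a few basic depth functions, add these functions by multiplying ideals in disjoint sets of variables, and then subtract a constant. The last step is done in \cite{NT} by a Bertini theorem over a transcendental extension of $k$. We replace it by an explicit operation which works over any field. The main difficulty is that the basic ideals cannot all be monomial. We first obtain the required depths for modules over a singular ring, and then move them to a polynomial ring by a variant of the geometric technique of Kempf, Lascoux and Weyman \cite{W}.

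The restrictions are proved in Section \ref{Restr}. Section \ref{Oper} treats the two operations on ideals, and Section \ref{Constr} contains the geometric construction. Theorem \ref{Main} is proved in Section \ref{Depth}, and Theorem \ref{CM} in the last section.

\section{Restrictions on depth functions}\label{Restr}

Throughout the paper, polynomial rings are standard graded, and $\mfr$ denotes the maximal homogeneous ideal of the ring under consideration. By an ideal we mean a non-zero proper homogeneous ideal, and by a numerical function a map $\{1,2,\ldots\}\to\Nset$. We set
$$\Rcal(I)=\bigoplus_{n\geqslant 0}I^nt^n,\qquad \overline{\Rcal}(I)=\bigoplus_{n\geqslant 0}\overline{I^n}t^n.$$
The second algebra is the normalization of the first one and is finite over it. The ideal $I$ is {\it normal} if the two algebras coincide.

The first lemma is well known.

\begin{lem}\label{Nec}
The function $f(n)=\depth R/\overline{I^n}$ is convergent, and $f(n)=0$ implies $f(n+1)=0$.
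\end{lem}

\begin{proof}
The graded components of a finitely generated graded $\Rcal(I)$-module have eventually constant depth \cite[Theorem 1.1]{HH}. This applies to $\overline{\Rcal}(I)$. The second statement holds because the sets $\ass R/\overline{I^n}$ increase with $n$ \cite[Theorem 2.4]{R}.
\end{proof}

The next argument is of the same kind as Mumford's lemma on regular sheaves.

\begin{lem}\label{Koszul}
Let $\Acal=\bigoplus I_nt^n$ be either $\Rcal(I)$ or $\overline{\Rcal}(I)$. If $\Acal$ is Cohen-Macaulay, then $f(n)=\depth R/I_n$ satisfies \eqref{star}.
\end{lem}

\begin{proof}
Let $g_1,\ldots,g_b$ be homogeneous generators of $I$. Write $\mathbf x=x_1,\ldots,x_r$ and $\boldsymbol\theta=g_1t,\ldots,g_bt$. The ideal $(\mathbf x,\boldsymbol\theta)\Acal$ has height $r+1$. Hence the Koszul cohomology $H^i(\mathbf x,\boldsymbol\theta;\Acal)$ vanishes for $i\leqslant r$.

Fix $n\geqslant 1$ and consider the part of $t$-degree $n$ of the Koszul double complex. It gives a spectral sequence
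$$E_1^{j,i}=H^i(\mathbf x;I_{n+j})^{\binom bj}\ \Longrightarrow\ H^{i+j}(\mathbf x,\boldsymbol\theta;\Acal)_n\qquad (j\geqslant 0).$$
The least $i$ with $H^i(\mathbf x;I_m)\neq 0$ is $\depth I_m=f(m)+1$. Put $q=f(n)+1\leqslant r$. Then $E_1^{0,q}\ne 0$ and $E_\infty^{0,q}=0$. No differential ends in the column $j=0$, so $E_1^{j,q-j+1}\neq 0$ for some $j\geqslant 1$. This yields $f(n+j)+1\leqslant q-j+1$, as required.
\end{proof}

For integers $s,h\geqslant 1$ let
$$\varphi_{s,h}(n):=\begin{cases}1&\text{ if } n<s,\\ h&\text{ if } n=s,\\ 0&\text{ if } n>s.\end{cases}$$

\begin{lem}\label{Dec}
If a numerical function $f$ satisfies \eqref{star}, then
\begin{equation}\label{EDec}
f=\mu+\varphi_{s_1,h_1}+\cdots+\varphi_{s_l,h_l}
\end{equation}
for some integers $\mu,l\geqslant 0$, $1\leqslant s_1<\cdots<s_l$ and $h_1,\ldots,h_l\geqslant 1$.
\end{lem}

\begin{proof}
Set $g(n)=\min_{j\geqslant 0}(f(n+j)+j)$ and $h(n)=f(n)-g(n+1)$. Condition \eqref{star} says exactly that $h(n)\geqslant 0$. We have
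$$g(n)=\min\{f(n),\,g(n+1)+1\}=g(n+1)+\min\{h(n),1\}.$$
Since $g\geqslant 0$, the function $h$ is non-zero only at finitely many places $s_1<\cdots<s_l$, and $g$ has a limit $\mu$. Therefore
$$f(n)=h(n)+g(n+1)=\mu+h(n)+|\{i\mid s_i>n\}|.$$
This is \eqref{EDec} with $h_i=h(s_i)$.
\end{proof}

\begin{cor}\label{Mon}
Let $I$ be a monomial ideal with analytic spread $\ell(I)$. Then $f(n)=\depth R/\overline{I^n}$ satisfies \eqref{star} and has the form \eqref{EDec}. In particular, $f(n+1)>f(n)$ for at most $\ell(I)-\height(I)$ values of $n$.
\end{cor}

\begin{proof}
The algebra $\overline{\Rcal}(I)$ is a normal affine semigroup ring, so it is Cohen-Macaulay by Hochster's theorem \cite{Ho}. Thus Lemmas \ref{Koszul} and \ref{Dec} apply. By \eqref{EDec}, an inequality $f(n+1)>f(n)$ forces $n+1\in\{s_1,\ldots,s_l\}$, and $l\leqslant f(1)-\mu$. Finally, $f(1)\leqslant r-\height(I)$, and $\mu=r-\ell(I)$ by \cite[Lemma 1.5]{HT}.
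\end{proof}

\begin{exm}
If $f(n)$ is the minimum of $f$, then \eqref{star} can hold only with $j=1$. So Corollary \ref{Mon} contains the result of \cite{WLW} quoted in the introduction. The function $2,1,2,1,0,0,\ldots$ is quasi-decreasing and keeps its minimum, but it violates \eqref{star} at $n=2$. Hence it is not of the form $\depth R/\overline{I^n}$ with $I$ monomial.
\end{exm}

\section{Operations on ideals}\label{Oper}

The rest of the paper is devoted to constructions. Depth and Cohen-Macaulayness are preserved by field extensions, and so is normality if the ground field is perfect. It therefore suffices to work over the prime field, and we assume in all constructions that $k$ is perfect.

Let $T$ be a polynomial ring and $C$ a bounded complex of finitely generated graded $T$-modules. We put $\depth C=\inf\{i\mid H^i_\mfr(C)\neq 0\}$. By the Auslander-Buchsbaum formula, the minimal free complex representing $C$ ends in homological degree $\dim T-\depth C$. We will use the following criterion, which goes back to Sancho de Salas.

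\begin{lem}\label{Lip}{\rm (\cite[Theorem 4.1]{L})}
Let $J$ be an ideal of $T$ and $Y=\Proj\Rcal(J)$. Then $\Rcal(J)$ is Cohen-Macaulay if and only if
\begin{enumerate}
\item $H^0(Y,\Ocal_Y(n))=J^n$ and $H^i(Y,\Ocal_Y(n))=0$ for all $i\geqslant 1$, $n\geqslant 0$;
\item $\depth\RG(Y,\Ocal_Y(n))\geqslant\dim T$ for all $n<0$.
\end{enumerate}
\end{lem}

Condition (2) is usually stated as the vanishing, in degrees below $\dim T$, of the cohomology of $\Ocal_Y(n)$ with support in the closed fiber.

\begin{defn}
Let $g$ be an integer-valued function. An ideal $J$ is {\it of type $g$} if it is normal, it is generated in a single degree, and $\pd J^n+g(n)$ is the same for all $n\geqslant 1$.
\end{defn}

Note that the type is determined only up to an additive constant.

\begin{lem}\label{Prod}
Let $J_1\subset T_1$ and $J_2\subset T_2$ be ideals of types $g_1$ and $g_2$, and let $J=J_1J_2\subset T_1\otimes_kT_2$. Then $J$ is of type $g_1+g_2$. If $J_1^n$ and $J_2^n$ have linear resolutions, then so does $J^n$. If $\Rcal(J_1)$ and $\Rcal(J_2)$ are Cohen-Macaulay, then so is $\Rcal(J)$.
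\end{lem}

\begin{proof}
We have $J^n=J_1^n\otimes_kJ_2^n$, so the minimal resolution of $J^n$ is the tensor product of those of $J_1^n$ and $J_2^n$. Since $k$ is perfect, $\Rcal(J_1)\otimes_k\Rcal(J_2)$ is a normal domain. Its diagonal subring $\Rcal(J)$ is a direct summand, hence is normal as well. Finally, $\Proj\Rcal(J)$ is the product of the two blow-ups, and both conditions of Lemma \ref{Lip} pass to the product by the K\"unneth formula.
\end{proof}

The next lemma allows us to prescribe the additive constant.

\begin{lem}\label{Shift}
Let $f$ be a numerical function and $J$ an ideal of type $f$. Then there is an ideal $I$ in a polynomial ring $R$, generated in a single degree, such that
\begin{enumerate}
\item $\depth R/I^n=f(n)$ for all $n\geqslant 1$;
\item $I^n$ is integrally closed whenever $f(n)>0$ or $J^n$ has a linear resolution;
\item $\Rcal(I)$ is Cohen-Macaulay if $\Rcal(J)$ is.
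\end{enumerate}
\end{lem}

\begin{proof}
Let $J\subset T=k[v_1,\ldots,v_e]$. The number $c:=\pd T/J^n+f(n)$ does not depend on $n$. Put
$$R=k[x_{ij}\mid 1\leqslant i\leqslant c,\ 1\leqslant j\leqslant e],\qquad \mfr_i=(x_{i1},\ldots,x_{ie}),\qquad \bfr=\mfr_1\cdots\mfr_c.$$
We embed $T$ in $R$ by $v_j\mapsto x_{1j}+\cdots+x_{cj}$ and set $I=J\bfr$. The module $\bfr^n$ is a tensor product over $k$ of $c$ modules of depth one with linear resolutions. So it has depth $c$ and a linear resolution.

(1) For each $i$ we have $R=T\otimes_kR_i$, where $R_i=k[x_{lj}\mid l\neq i]$. Outside $V(\mfr_i)$ the ideal $\bfr$ agrees with the extension of $\bfr_i:=\prod_{l\neq i}\mfr_l\subseteq R_i$, and $\bfr_i^nR$ is free over $T$. The sets $V(\mfr_i)$ meet only in $\mfr$. Hence $\Tor_j^T(T/J^n,\bfr^n)$ has finite length for all $j\geqslant 1$.

Let $F$ be the minimal resolution of $T/J^n$. The complex $F\otimes_T\bfr^n$ has length at most $c$, its terms have depth $c$, and its higher homology has finite length. By the acyclicity lemma of Peskine and Szpiro \cite[Lemma 20.11]{E}, this homology is zero. Consequently,
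\begin{equation}\label{ETor}
I^n\cong J^n\otimes_T\bfr^n\quad\text{and}\quad \Tor_j^T(J^n,\bfr^n)=0\ \text{ for all } j\geqslant 1.
\end{equation}
Thus the tensor product of the minimal resolutions of $J^nR$ and $\bfr^n$ is the minimal resolution of $I^n$. We get $\pd I^n=\pd J^n+\dim R-c$, whence
$$\depth R/I^n=c-\pd T/J^n=f(n).$$

(2) Outside $V(\mfr_i)$ the ideal $I$ agrees with $J\bfr_iR$, which is normal by Lemma \ref{Prod}. So $I^n$ is integrally closed on $\Spec R\setminus\{\mfr\}$, and therefore its saturation $I^n:\mfr^\infty$ is integrally closed. If $f(n)>0$, then $I^n$ is saturated. If $J^n$ has a linear resolution, then so does $I^n$ by the proof of (1). In that case $H^0_\mfr(R/I^n)$ vanishes in degrees $\geqslant nd$, where $d$ is the degree of the generators of $I$. Hence $I^n=(I^n:\mfr^\infty)\cap\mfr^{nd}$, which is integrally closed.

(3) Let $\Acal=\bigoplus_{n\geqslant 0}J^n\otimes_k\bfr^n$. The algebras $\Rcal(\mfr_i)$ are Cohen-Macaulay, so $\Acal$ is Cohen-Macaulay by Lemma \ref{Prod}. The Koszul homology of the forms $v_j-(x_{1j}+\cdots+x_{cj})$ on $J^n\otimes_k\bfr^n$ is $\Tor^T_\bullet(J^n,\bfr^n)$. By \eqref{ETor}, these forms are a regular sequence on $\Acal$ with quotient $\Rcal(I)$.
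\end{proof}

\section{Construction of normal ideals}\label{Constr}

Let $P$ be a product of projective spaces. Line bundles on $P$ are written additively, and their pull-backs are denoted by the same letters. Let $H_0,\ldots,H_p$ be globally generated line bundles on $P$, where $p\geqslant 1$, and put $U_i=H^0(P,H_i)^*$. A point $y\in P$ determines a line $\phi_i(y)\subseteq U_i$, the fiber of $-H_i$. We assume that there are integers $d_i\geqslant 0$ with $d_0+\cdots+d_p=\dim P$ and the following property.
\begin{equation}\label{EOne}
\parbox{0.82\textwidth}{Over $\overline k$, for general subspaces $U_i'\subseteq U_i$ of codimension $d_i$, the conditions $\phi_i(y)\subseteq U_i'$, $i=0,\ldots,p$, define one reduced point of $P$.}
\end{equation}

Let $S$ be the coordinate ring of $U_0\times\cdots\times U_p$, with its $\Zset^{p+1}$-grading. Regularity over $S$ refers to the total degree. Let
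$$Q=\{(u_0,\ldots,u_p,y)\mid u_i\in\phi_i(y)\text{ for all } i\}\subseteq \Spec S\times P$$
be the total space of $\bigoplus_i(-H_i)$. For a line bundle $N$ on $P$ we have finitely generated graded $S$-modules
\begin{equation}\label{ECoh}
H^i(Q,N)=\bigoplus_{a_0,\ldots,a_p\geqslant 0}H^i(P,N+a_0H_0+\cdots+a_pH_p).
\end{equation}
We write $B(N):=H^0(Q,N)$. The depths of these modules are easy to compute, but the ring $B(0)$ is singular in general. We now replace $Q$ by a variety which maps birationally onto an affine space.

Let $Z_i$ be a vector space of dimension $\dim U_i-d_i$. Let $Z=\prod_i\Pset(Z_i)$, where $\Pset$ denotes the space of lines, and let $V=\bigoplus_i\Hom(Z_i,U_i)$, with coordinate ring $T_0$. Then $\dim Z=\dim S-\dim Q$. Put
$$W=\{(v,y,z)\in V\times P\times Z\mid v_i(z_i)\subseteq\phi_i(y)\text{ for all } i\}.$$
This is a vector bundle over $P\times Z$. For a general $v$, each $v_i$ is injective and its image is a general subspace of codimension $d_i$. So \eqref{EOne} shows that the projective morphism $W\to V$ is birational. For an integer $a$, let $N(a)$ denote the line bundle $N\boxtimes\Ocal_Z(a,\ldots,a)$ on $P\times Z$ or on $W$.

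\begin{lem}\label{Transfer}
Let $N$ be a line bundle on $P$.
\begin{enumerate}
\item Assume that $a\geqslant j_0,\ldots,j_p$ for every summand $S(-\jbf)$ in the minimal resolution of $B(N)$. Then the $T_0$-module $H^0(W,N(a))$ has the same projective dimension and regularity as $B(N)$. It is generated by $H^0(P\times Z,N(a))$ if $B(N)$ is generated in degree $0$. If $H^i(Q,N)=0$ for $1\leqslant i\leqslant l$, then $H^i(W,N(a))=0$ for $1\leqslant i\leqslant l$.
\item If $a<0$ and $\depth\RG(Q,N)\geqslant\dim Q$, then $\depth\RG(W,N(a))\geqslant\dim T_0$.
\end{enumerate}
\end{lem}

\begin{proof}
On a standard affine chart of $Z$, represent each $z_i$ by the vector having a fixed coordinate equal to $1$. After a change of coordinates, $(v,z)\mapsto(v_0(z_0),\ldots,v_p(z_p))$ is a projection of an affine space onto $\Spec S$, and $W$ is the base change of $Q$ along it. Pulling back and gluing, we obtain an exact functor $C\mapsto\widetilde C$ from $\Zset^{p+1}$-graded $S$-modules to sheaves on $V\times Z$. It takes $S(-\jbf)$ to $T_0(-|\jbf|)\otimes_k\Ocal_Z(-\jbf)$. By flat base change it takes $\RG(Q,N)$ to $\mathbf R\rho_*N$, where $\rho:W\to V\times Z$ is the projection.

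(1) Let $F$ be the minimal resolution of $B(N)$. Each line bundle $\Ocal_Z(a-j_0,\ldots,a-j_p)$ occurring in $\widetilde F(a)$ has non-zero sections and no higher cohomology. Hence $\widetilde{B(N)}(a)$ has no higher cohomology, and $H^0(V\times Z,\widetilde F(a))$ is a free resolution of $H^0(W,N(a))$. This resolution is minimal, because the variables of $S$ are sent to linear forms in $v$. In every homological degree it has the same set of total shifts as $F$. This proves the statements about $H^0$. The last statement follows from the Leray spectral sequence of $\rho$.

(2) Let $F$ be the minimal free complex representing $\RG(Q,N)$. It lies in homological degrees $\leqslant\dim S-\dim Q=\dim Z$. By \eqref{ECoh}, its summands $S(-\jbf)$ satisfy $\jbf\in\Nset^{p+1}$. So the line bundles occurring in $\widetilde F(a)$ are negative on each factor of $Z$, and have cohomology only in degree $\dim Z$. Therefore $\RG(W,N(a))$ is represented by a free complex lying in homological degrees $\leqslant 0$.
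\end{proof}

The following lemma produces all our basic ideals. It allows one to twist the modules $B(nA)$ by a fixed line bundle $M$, without involving the multiples of $M$.

\begin{lem}\label{Key}
Let $A$ and $M$ be line bundles on $P$, with $A$ ample, and let $q\geqslant 0$ be an integer. Assume that
\begin{enumerate}
\item[(i)] $qH_i-M$ is globally generated for $i=1,\ldots,p$, and $q=0$ or $p\geqslant 3$;
\item[(ii)] $H^1(Q,nA+M)=0$ for all $n\geqslant 1$.
\end{enumerate}
Then there is an ideal $J$ of type
$$g(n)=\min\{\depth B(nA)+1,\ \depth B(nA+M)\}$$
with the following properties.
\begin{enumerate}
\item If $q=0$ and both $B(nA)$ and $B(nA+M)$ have regularity $\leqslant 0$, then $J^n$ has a linear resolution.
\item Suppose that, for both $N=nA$ and $N=nA+M$, we have $H^i(Q,N)=0$ when $i,n\geqslant 1$, and $\depth\RG(Q,N)\geqslant\dim Q$ when $n<0$. Then $\Rcal(J)$ is Cohen-Macaulay.
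\end{enumerate}
\end{lem}

\begin{proof}
The modules $\bigoplus_{n\geqslant 1}B(nA)$ and $\bigoplus_{n\geqslant 1}B(nA+M)$ are finitely generated over the polynomial ring $S\otimes_k\Sym H^0(P,A)$, whose new variables have $\Zset^{p+1}$-degree zero. Take finite graded free resolutions over this ring and restrict them to degree $n$. We see that only finitely many shifts $\jbf$ occur in the minimal resolutions of all $B(nA)$ and $B(nA+M)$, $n\geqslant 1$. Choose $u\geqslant 1$ such that $u-q$ is at least every coordinate of these shifts. Then Lemma \ref{Transfer}(1) applies, for all $n\geqslant 1$, to
$$C_n:=H^0(W,(nA)(nu))\quad\text{and}\quad C_n':=H^0(W,(nA+M)(nu-q)).$$

Let $\mathbf e_0,\ldots,\mathbf e_p$ be the canonical basis of $\Zset^{p+1}$. The restriction of $v_i$ to the line $z_i$ is a section $\xi_i$ of $(-H_i)\boxtimes\Ocal_Z(\mathbf e_i)$ on $W$, linear in $v$. By (i), the line bundle $(qH_i-M)\boxtimes\Ocal_Z((q,\ldots,q)-q\mathbf e_i)$ is globally generated on $P\times Z$. Multiply $\xi_i^q$ by a basis of its sections, for each $i=1,\ldots,p$. This gives sections $\lambda_1,\ldots,\lambda_b$ of $(-M)(q)$ on $W$, all of degree $q$ in $v$. Their common zero locus $\Lambda$ is empty if $q=0$. Otherwise it is the subbundle $\xi_1=\cdots=\xi_p=0$, of codimension $p\geqslant 3$.

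Let $T=T_0[w_{0j},w_{1j}\mid 1\leqslant j\leqslant b]$ and $W'=W\times\Aset^{2b}\times\Pset^1$. Let $Y\subset W'$ be the hypersurface
$$\tau_0\sum_{j}w_{0j}\lambda_j+\tau_1\sum_{j}w_{1j}\lambda_j=0,$$
where $\tau_0,\tau_1$ are the coordinates of $\Pset^1$. Over $W\setminus\Lambda$ it is a vector bundle over $(W\setminus\Lambda)\times\Pset^1$, and the remaining part has codimension at least two in $Y$. Since $W'$ is smooth, Serre's criterion shows that $Y$ is a normal variety. At a general point of $W\times\Aset^{2b}$ the equation determines $(\tau_0:\tau_1)$. So $Y\to\Spec T$ is projective and birational, and $H^0(Y,\Ocal_Y)=T$.

Let $L=A(u)\boxtimes\Ocal_{\Pset^1}(1)$. It is the pull-back of an ample line bundle on $P\times Z\times\Pset^1$. For every $n\in\Zset$ there is an exact sequence on $W'$:
\begin{equation}\label{ESheaf}
0\to(nA+M)(nu-q)\boxtimes\Ocal(n-1)\to(nA)(nu)\boxtimes\Ocal(n)\to L^n|_Y\to 0.
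\end{equation}
For $n\geqslant 1$, the first term has vanishing $H^1$ by (ii) and Lemma \ref{Transfer}(1). We obtain an exact sequence of graded $T$-modules
\begin{equation}\label{EMod}
0\to(C_n'\otimes_{T_0}T)(-q-1)^{\oplus n}\to(C_n\otimes_{T_0}T)^{\oplus(n+1)}\to H^0(Y,L^n)\to 0.
\end{equation}

On a product of projective spaces, the multiplication maps for sections of globally generated line bundles are surjective. Hence $B(nA)$ is generated in degree $0$. By Lemma \ref{Transfer}(1) and \eqref{EMod}, the module $H^0(Y,L^n)$ is generated by the sections of $L^n$ on $P\times Z\times\Pset^1$, and these are spanned by products of sections of $L$. Thus the normal domain $\bigoplus_{n\geqslant 0}H^0(Y,L^n)$ is generated over $T$ by $H^0(Y,L)$. The latter is a graded torsion-free module of rank one generated in degree $0$. Up to a shift it is isomorphic to an ideal $J$ of $T$ generated in a single degree. It follows that
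$$\bigoplus_{n\geqslant 0}H^0(Y,L^n)\cong\Rcal(J),\qquad Y=\Proj\Rcal(J),\qquad L|_Y=\Ocal_Y(1).$$
In particular, $J$ is normal.

The first map in \eqref{EMod} is a linear combination of $T$-linear maps with the variables $w_{ij}$ as coefficients. So it induces zero on $\Tor^T(-,k)$, and the mapping cone gives a minimal resolution. By Lemma \ref{Transfer}(1),
$$\pd J^n=\max\{\pd B(nA),\ \pd B(nA+M)+1\}=\dim S+1-g(n).$$
Hence $J$ is of type $g$. The same mapping cone proves (1).

For (2) we check the conditions of Lemma \ref{Lip}, using \eqref{ESheaf}. If $n\geqslant 1$, the first two terms of \eqref{ESheaf} have no higher cohomology by Lemma \ref{Transfer}(1), so $L^n|_Y$ has none. Let $n=0$. Then the first term has no cohomology at all. The second has no higher cohomology, because $R^i\pi_*\Ocal=0$ for $i\geqslant 1$ whenever $\pi$ is a projective birational morphism of smooth varieties \cite[Theorem 1.1]{CR}. Finally, let $n<0$. On $\Pset^1$ the bundles $\Ocal(n-1)$ and $\Ocal(n)$ have cohomology only in degree one. By Lemma \ref{Transfer}(2), the complexes obtained by applying $\RG(W',-)$ to the first two terms have depth $\geqslant\dim T+1$. Therefore $\depth\RG(Y,L^n)\geqslant\dim T$.
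\end{proof}

\section{Depth functions of integral closures}\label{Depth}

In this section we take $P=\Pset^b$ with $b\geqslant 1$, and $H_0=\cdots=H_p=\Ocal(1)$. Condition \eqref{EOne} holds with $d_0=b$ and $d_1=\cdots=d_p=0$. Now $S$ is the coordinate ring of the Segre space of $\Pset^b\times\Pset^p$, and
$$B(a):=B(\Ocal(a))=\bigoplus_{l\in\Zset}H^0(\Pset^b\times\Pset^p,\Ocal(a+l,l)).$$
Hence $\depth B(a)\geqslant 2$, and $H^{i+1}_\mfr(B(a))_l=H^i(\Pset^b\times\Pset^p,\Ocal(a+l,l))$ for $i\geqslant 1$. By the K\"unneth formula (cf. \cite{GW}), this space is non-zero exactly in the following cases:
\begin{itemize}
\item $i=b$ and $0\leqslant l\leqslant -a-b-1$;
\item $i=p$ and $-a\leqslant l\leqslant -p-1$;
\item $i=b+p$ and $l\leqslant\min\{-p-1,\,-a-b-1\}$.
\end{itemize}
We conclude that
\begin{equation}\label{ESegre}
\depth B(a)=\begin{cases}b+1&\text{ if } a\leqslant -b-1,\\ b+p+1&\text{ if } -b\leqslant a\leqslant p,\\ p+1&\text{ if } a\geqslant p+1,\end{cases}
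\end{equation}
and that $\reg B(a)\leqslant 0$ if $a\geqslant p+1$.

Recall that $\varphi_{m,1}(n)$ equals $1$ for $n\leqslant m$ and $0$ for $n>m$.

\begin{lem}\label{Steps}
For every $m\geqslant 1$ there are ideals $J_m^+$ and $J_m^-$ of types $\varphi_{m,1}$ and $-\varphi_{m,1}$, respectively, whose $n$-th powers have linear resolutions for all $n>m$.
\end{lem}

\begin{proof}
We apply Lemma \ref{Key} twice, with $q=0$.

For $J_m^+$ take $b=1$, $p=m$, $A=\Ocal(1)$ and $M=\Ocal$. Conditions (i) and (ii) are clear. By \eqref{ESegre},
$$g(n)=\depth B(n)=m+1+\varphi_{m,1}(n),$$
and $\reg B(n)\leqslant 0$ for $n>m$.

For $J_m^-$ take $b=2$, $p=3$, $A=\Ocal(7)$ and $M=\Ocal(-7m-3)$. Condition (i) is clear. Condition (ii) follows from \eqref{ECoh}, since line bundles on $\Pset^2$ have no $H^1$. For all $n\geqslant 1$ the module $B(7n)$ has depth $4$ and regularity $\leqslant 0$. The bundle $nA+M$ has degree $a=7(n-m)-3$. If $n\leqslant m$, then $a\leqslant -3$ and $\depth B(a)=3$. If $n>m$, then $a\geqslant 4$, so $\depth B(a)=4$ and $\reg B(a)\leqslant 0$. Hence $g(n)=4-\varphi_{m,1}(n)$.
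\end{proof}

We can now give the classification.

\begin{thm}\label{Main}
Let $k$ be any field and $f$ a numerical function. The following conditions are equivalent.
\begin{enumerate}
\item There is a homogeneous ideal $I$ in a polynomial ring $R$ over $k$ such that $\depth R/\overline{I^n}=f(n)$ for all $n\geqslant 1$.
\item There is a normal ideal $I$, generated by forms of the same degree in a polynomial ring $R$ over $k$, such that $\depth R/I^n=f(n)$ for all $n\geqslant 1$.
\item $f$ is convergent, and $f(n)=0$ implies $f(n+1)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $(2)\Rightarrow(1)$ is trivial, and $(1)\Rightarrow(3)$ is Lemma \ref{Nec}.

Assume (3). Put $c_m=f(m)-f(m+1)$. Only finitely many $c_m$ are non-zero, and
$$f=\lim f+\sum_{m\geqslant 1}c_m\varphi_{m,1}.$$
Take $c_m$ copies of $J_m^+$ if $c_m>0$, and $-c_m$ copies of $J_m^-$ if $c_m<0$, all in disjoint sets of variables. Let $J$ be their product. (If $f$ is constant, let $J$ be generated by a variable.) By Lemma \ref{Prod}, $J$ is of type $f$. Let $I$ be the ideal given by Lemma \ref{Shift}, so that $\depth R/I^n=f(n)$ for all $n\geqslant 1$.

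It remains to see that each $I^n$ is integrally closed. If $f(n)>0$, this is Lemma \ref{Shift}(2). If $f(n)=0$, then $c_m=0$ for all $m\geqslant n$ by (3). So every factor $J_m^\pm$ of $J$ has $m<n$. By Lemmas \ref{Steps} and \ref{Prod}, $J^n$ has a linear resolution, and Lemma \ref{Shift}(2) applies again.
\end{proof}

\begin{exm}
For $f=1,2,2,\ldots$ we get a normal ideal with
$$\depth R/\overline I=1\quad\text{and}\quad\depth R/\overline{I^n}=2\ \text{ for all } n\geqslant 2.$$
So the question raised before \cite[Lemma 1.5]{HT} has a negative answer over every field.

The ideals responsible for this are explicit. Let $x$ be a column of three variables and $v_1,v_2,v_3$ generic $3\times 3$ matrices. Let $F,G$ be forms of degree $7m+3$ in $x$ with indeterminate coefficients. Let $\cfr_i$ be generated by the entries of $\operatorname{adj}(v_i)\,x$. The inverse of the birational map in the proof of Lemma \ref{Key} is given by $y=[x]$, $z_i=[\operatorname{adj}(v_i)\,x]$ and $(\tau_0:\tau_1)=(G:-F)$. Hence we may take
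$$J_m^-=(F,G)\,(x)^7\,(\cfr_1\cfr_2\cfr_3)^u\quad\text{for any } u\gg 0.$$
\end{exm}

\noindent{\it Remark}. An ideal has the persistence property if the sets $\ass R/I^n$ increase with $n$. Herzog and Qureshi \cite{HQ} asked whether its depth function must be non-increasing. Such an ideal satisfies condition (3) of Theorem \ref{Main}, and normal ideals have the persistence property. So the depth functions of ideals with the persistence property are exactly the functions in Theorem \ref{Main}.

\section{Cohen-Macaulay Rees algebras}\label{CMness}

We return to the general setting of Section \ref{Constr}. The fiber of $Q$ over the origin of $\Spec S$ is the zero section. Computing cohomology with support in it, we get
$$H^{i+p+1}_\mfr(\RG(Q,N))=\bigoplus_{a_0,\ldots,a_p\geqslant 1}H^i(P,N-a_0H_0-\cdots-a_pH_p).$$
Let $\nu(N)$ be the least $i$ for which the right-hand side is non-zero. Then
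\begin{equation}\label{ENu}
\depth\RG(Q,N)=p+1+\nu(N).
\end{equation}
This number equals $\dim Q$ if and only if $\nu(N)=\dim P$. If $N$ is globally generated, then $\RG(Q,N)=B(N)$ by \eqref{ECoh}.

\begin{lem}\label{Peaks}
For all $s,h\geqslant 1$ there is an ideal of type $\varphi_{s,h}$ whose Rees algebra is Cohen-Macaulay.
\end{lem}

\begin{proof}
For $h=1$ take the ideal $J_s^+$ of Lemma \ref{Steps}. There $P=\Pset^1$ and $M=\Ocal$. The bundle $nA$ is globally generated for $n\geqslant 1$, and $\nu(nA)=1$ for $n<0$. So Lemma \ref{Key}(2) applies.

Let $h\geqslant 2$. Take $P=\Pset^{h-1}\times\Pset^1$, $p=q=s+2$, and
$$H_0=\Ocal(1,0),\quad H_1=\cdots=H_p=\Ocal(s,1),\quad A=\Ocal(1,1),\quad M=\Ocal(ps,1).$$
Condition \eqref{EOne} holds with $d_0=h-1$, $d_1=1$ and all other $d_i=0$. Indeed, the condition on $\phi_0$ cuts out a fiber $\{\text{point}\}\times\Pset^1$, and $H_1$ has degree one on this fiber. We have $p\geqslant 3$ and $qH_i-M=\Ocal(0,s+1)$ for $i\geqslant 1$, so condition (i) of Lemma \ref{Key} holds. For $n\geqslant 1$ the bundles $nA$ and $nA+M$ are globally generated. Hence they have no higher cohomology on $Q$, which gives (ii).

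For $a_0,\ldots,a_p\geqslant 1$, put $\alpha=a_0-1$ and $\beta=a_1+\cdots+a_p-p$. These take all values in $\Nset$, and
\begin{align*}
nA-\textstyle\sum a_iH_i&=\Ocal(n-1-\alpha-s\beta-sp,\ n-s-2-\beta),\\
nA+M-\textstyle\sum a_iH_i&=\Ocal(n-1-\alpha-s\beta,\ n-s-1-\beta).
\end{align*}
A line bundle on $P$ with two negative degrees has cohomology only in degree $h=\dim P$. This cohomology is non-zero for $\beta\gg 0$. Thus $\nu(nA)=h$ for all $n\leqslant s$, and $\nu(nA+M)=h$ for all $n\leqslant 0$. For $n\geqslant 1$ we examine the second family of bundles.
\begin{itemize}
\item If $n<s$, the second degree is always negative, so there is no $H^0$. For $\alpha=\beta=0$ we have $H^1\neq 0$. Hence $\nu(nA+M)=1$.
\item If $n=s$ and $\beta=0$, the second degree is $-1$, so there is no cohomology. If $n=s$ and $\beta\geqslant 1$, both degrees are negative. Hence $\nu(sA+M)=h$.
\item If $n>s$, then $H^0\neq 0$ for $\alpha=\beta=0$. Hence $\nu(nA+M)=0$.
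\end{itemize}
So $\nu(nA+M)=\varphi_{s,h}(n)\leqslant\nu(nA)$ for all $n\geqslant 1$. By \eqref{ENu}, the ideal given by Lemma \ref{Key} is of type $p+1+\varphi_{s,h}$, and its Rees algebra is Cohen-Macaulay by Lemma \ref{Key}(2).
\end{proof}

\begin{thm}\label{CM}
Let $k$ be any field and $f$ a numerical function. The following conditions are equivalent.
\begin{enumerate}
\item There is a homogeneous ideal $I$ in a polynomial ring $R$ over $k$ such that $\Rcal(I)$ is Cohen-Macaulay and $\depth R/I^n=f(n)$ for all $n\geqslant 1$.
\item For every $n\geqslant 1$ there is $j\geqslant 1$ such that $f(n+j)\leqslant f(n)-j+1$.
\item $f$ is the sum of a constant $\mu\geqslant 0$ and finitely many functions $\varphi_{s,h}$.
\end{enumerate}
In this case $I$ can be chosen to be generated in a single degree. If $\lim f>0$, it can also be chosen to be normal.
\end{thm}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are Lemmas \ref{Koszul} and \ref{Dec}.

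Assume (3). For each summand $\varphi_{s,h}$ take the ideal of Lemma \ref{Peaks}, and multiply these ideals in disjoint sets of variables. (If there is no such summand, take the ideal generated by a variable.) By Lemma \ref{Prod}, the product is of type $f$ and has a Cohen-Macaulay Rees algebra. Lemma \ref{Shift} now gives an ideal $I$ as in (1), generated in a single degree. If $\mu=\lim f$ is positive, then $f(n)\geqslant\mu>0$ for all $n$, and $I$ is normal by Lemma \ref{Shift}(2).
\end{proof}

Together with Lemma \ref{Koszul}, this gives the corresponding statement for integral closures.

\begin{cor}\label{CMbar}
Let $f$ be a numerical function with a positive limit. There is a homogeneous ideal $I$ such that $\overline{\Rcal}(I)$ is Cohen-Macaulay and $\depth R/\overline{I^n}=f(n)$ for all $n\geqslant 1$ if and only if $f$ satisfies \eqref{star}.
\end{cor}

\begin{exm}
Take $f=1+\varphi_{2,h}$. We get a normal ideal with Cohen-Macaulay Rees algebra whose depth function is $2,\,h+1,\,1,\,1,\ldots$. Thus, even in this class, $\depth R/\overline{I^2}$ can exceed $\depth R/\overline I$ by any amount. The quasi-decreasing property of monomial ideals is therefore not a consequence of Hochster's theorem.
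\end{exm}

\noindent{\it Remark}. We do not know whether Corollary \ref{CMbar} remains true for functions with limit zero. The functions $\depth R/\overline{I^n}$ of monomial ideals are also not classified here. They must be quasi-decreasing and satisfy \eqref{star}, and the examples above show that neither condition implies the other.

\begin{thebibliography}{HNTT}

\bibitem[B]{B} M. Brodmann, {\it The asymptotic nature of the analytic spread}, Math. Proc. Cambridge Philos. Soc. {\bf 86} (1979), 35--39.

\bibitem[CR]{CR} A. Chatzistamatiou and K. R\"ulling, {\it Vanishing of the higher direct images of the structure sheaf}, Compos. Math. {\bf 151} (2015), 2131--2144.

\bibitem[E]{E} D. Eisenbud, {\it Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

\bibitem[EH]{EH} D. Eisenbud and C. Huneke, {\it Cohen-Macaulay Rees algebras and their specialization}, J. Algebra {\bf 81} (1983), 202--224.

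\bibitem[GW]{GW} S. Goto and K. Watanabe, {\it On graded rings, I}, J. Math. Soc. Japan {\bf 30} (1978), 179--213.

\bibitem[HNTT]{HNTT} H. T. H\`a, H. D. Nguyen, N. V. Trung and T. N. Trung, {\it Depth functions of powers of homogeneous ideals}, Proc. Amer. Math. Soc. {\bf 149} (2021), 1837--1844.

\bibitem[HaT]{HaT} H. T. H\`a and N. V. Trung, {\it Depth functions and symbolic depth functions of homogeneous ideals}, arXiv:2106.08203.

\bibitem[HH]{HH} J. Herzog and T. Hibi, {\it The depth of powers of an ideal}, J. Algebra {\bf 291} (2005), 534--550.

\bibitem[HQ]{HQ} J. Herzog and A. A. Qureshi, {\it Persistence and stability properties of powers of ideals}, J. Pure Appl. Algebra {\bf 219} (2015), 530--542.

\bibitem[HT]{HT} L. T. Hoa and T. N. Trung, {\it Stability of depth and Cohen-Macaulayness of integral closures of powers of monomial ideals}, Acta Math. Vietnam. {\bf 43} (2018), 67--81. (Numbering as in the arXiv version of June 2017.)

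\bibitem[Ho]{Ho} M. Hochster, {\it Rings of invariants of tori, Cohen-Macaulay rings generated by monomials, and polytopes}, Ann. of Math. {\bf 96} (1972), 318--337.

\bibitem[L]{L} J. Lipman, {\it Cohen-Macaulayness in graded algebras}, Math. Res. Lett. {\bf 1} (1994), 149--157.

\bibitem[NT]{NT} H. D. Nguyen and N. V. Trung, {\it Depth functions of symbolic powers of homogeneous ideals}, Invent. Math. {\bf 218} (2019), 779--827.

\bibitem[R]{R} L. J. Ratliff, Jr., {\it On asymptotic prime divisors}, Pacific J. Math. {\bf 111} (1984), 395--413.

\bibitem[WLW]{WLW} Z. Wang, D. Lu and H. Wang, {\it Stabilization at minimum depth for Noetherian graded families of ideals}, arXiv:2612.03473.

\bibitem[W]{W} J. Weyman, {\it Cohomology of Vector Bundles and Syzygies}, Cambridge Univ. Press, 2003.

\end{thebibliography}

\end{document}
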